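\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Coulomb and Riesz gases in a non-conservative trap:\\
uniqueness of the steady state and relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hydrodynamics of an over-damped Riesz gas, with exponent
$d-2\le s<d$ in dimension $d\ge2$, held by an arbitrary linear force that need
not derive from a potential. We prove that a zero temperature steady state
exists exactly when a single particle is trapped, and that it is unique. It is
an explicit profile on an ellipsoid, non-uniform except in the Coulomb case,
with a current along the surfaces of constant density. We also find a Lyapunov
functional, valid at any strength of the driving, which shows that every
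bounded initial density with finite second moment relaxes to this state
exponentially fast. For the two dimensional Coulomb gas we obtain the exact
relaxation rate of a droplet, which equals that of a single particle. These
results answer two questions of Dean, Aljasmi and Majumdar.
\end{abstract}

\maketitle

\section{Introduction}

Coulomb and Riesz gases are basic models of matter with long-range repulsion
\cite{lew22}. In a potential trap their large scale density is found by
minimizing an energy, and the decrease of this energy controls the relaxation.
Both tools are lost when the trap has a non-conservative part, because the trap
then does work on the gas at all times. Dean, Aljasmi and Majumdar \cite{dam25}
studied the two dimensional Coulomb gas in an anisotropic harmonic trap with an
added rotational force. Assuming a uniform density on an ellipse, they found a
stationary solution of the hydrodynamic equation, a tilted droplet with an
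internal current, and they observed it in simulations. They asked for a proof
that the long time limit is unique. They also asked for an extension to Riesz
gases, especially to steady states of non-uniform density.

The closest rigorous work concerns conservative forces. For Coulomb repulsion
in an isotropic harmonic trap, Bertozzi, Laurent and L\'eger \cite{bll12}
proved convergence by comparing the gas with the smallest ball containing it.
Shu and Tadmor \cite{st21} extended this to radial traps, with algebraic rates,
and suggested using other nested convex droplets. For $s>d-2$ the hydrodynamic
equation is the porous medium equation with fractional pressure \cite{cv11}.
In an isotropic harmonic trap its steady state is explicit
\cite{cv11b,bik15}, and exponential relaxation in one dimension was proved in
\cite{chsv15}. Ellipsoidal versions of this state minimize anisotropic Riesz
energies \cite{cs24,fra25}. Carrillo, Guimar\~aes, Padilla-Garza and Shu
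\cite{cgps26} recently proved convergence to such minimizers, without a rate,
from the dissipation of energy. With rotational forces, an $H$ theorem is known
for short-range interactions, where the equation is local \cite{wpt16}.

Here we answer both questions of \cite{dam25}, for every linear trap in every
dimension and for $d-2\le s<d$. We replace the energy by a local functional
$H$, the entropy of the ordinary porous medium equation \cite{new84,ct00}
adapted to the steady ellipsoid. Although the dynamics is nonlocal and driven,
the rate of decrease of $H$ turns out to be an integral of a positive kernel
over pairs formed by a particle and a lower lying hole. The way we obtain this
formula is modelled on the fields of extremals used for nonlocal variational
problems \cite{cef24}.

Section \ref{model} defines the model and states the results. Section
\ref{hydro} constructs the steady state and proves convergence to it. Section
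\ref{plane} returns to the model of \cite{dam25} and finds its exact relaxation
rate. The Appendix contains two technical points about weak solutions.

\section{The driven Riesz gas model}\label{model}

Let $d\ge2$ and $d-2\le s<d$. The pair force and a convenient exponent are
\begin{equation}
F(z)=\frac{z}{|z|^{s+2}},\qquad p=\frac{s-d+2}{2}\in[0,1),
\end{equation}
so that $p=0$ is the Coulomb gas. At zero temperature the particles obey
\begin{equation}\label{part}
\frac{dx_i}{dt}=Ux_i+\frac1N\sum_{j\ne i}F(x_i-x_j),
\end{equation}
where $U$ is any real $d\times d$ matrix. For $d=2$ and $s=0$ this is the model
of \cite{dam25}, with lengths measured in units of $\sqrt{N/2\pi}$. As in that
paper we study the hydrodynamic equation for the normalized density (see
\cite{ser20} for its derivation when the solution is regular). Allowing a
temperature $T\ge0$, it reads
\begin{equation}\label{eq}
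\partial_t\rho+\nabla\cdot(\rho v)=T\nabla^2\rho,\qquad v=Ux+F*\rho .
\end{equation}

A single particle moves as $e^{tU}x(0)$. It is trapped when all eigenvalues of
$U$ have negative real part, and we then call $U$ \emph{stable}. We write
$\mu=-\Tr U$. The symmetric part of a stable matrix need not be negative, so a
saddle stabilized by rotation is allowed.

We need a few standard facts about the force. Its Fourier transform is a
multiple of $\xi|\xi|^{2p-2}$. For $p=0$ we have
$\nabla\cdot(F*f)=|\mathbb S^{d-1}|f$. For $p>0$ we have
\begin{equation}\label{div}
\nabla\cdot(F*f)=2p\Lambda f,\qquad
\Lambda f(x)=\lim_{\epsilon\to0}\Lambda_\epsilon f(x),\qquad
\Lambda_\epsilon f(x)=\int[f(x)-f(y)]\,k_\epsilon(x-y)\,dy,
\end{equation}
where $k_\epsilon(z)=|z|^{-s-2}\mathbf 1_{|z|>\epsilon}$. The associated
quadratic form is
\begin{equation}
[f,g]=2\int g\,\Lambda f=\iint\frac{[f(x)-f(y)][g(x)-g(y)]}{|x-y|^{s+2}}\,dx\,dy .
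\end{equation}

By a \emph{solution} we mean a weakly continuous family of probability
densities $\rho(t)$, $t\ge0$, that satisfies (\ref{eq}) in the sense of
distributions and has the following properties on every bounded time interval.
The supremum and the second moment of $\rho$ are bounded and, if $p>0$,
$\int[\rho,\rho]\,dt<\infty$. The last condition is the usual bound on entropy
production \cite{cv11}. The Appendix shows that a solution exists for every
bounded initial density with finite second moment. Our results hold for every
solution, so uniqueness for the initial value problem is not needed. A
\emph{steady state} is a time independent solution.

For a symmetric positive definite matrix $A$, put $B=A^{-1}$ and
$Q(x)=x\cdot Bx$. Let $a$ and $b$ be the longest and shortest semi-axes of the
ellipsoid $E=\{Q\le1\}$. We use the nested profiles
\begin{equation}\label{prof}
f_\tau(x)=c\,[\tau-Q(x)]_+^p,\qquad
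c=\frac{\Gamma(1+p+d/2)}{\pi^{d/2}\,\Gamma(1+p)\sqrt{\det A}},\qquad
\int f_\tau=\tau^{1+s/2},
\end{equation}
where $f_\tau=c\,\mathbf 1_{Q<\tau}$ if $p=0$. We also define
\begin{equation}\label{S}
S(A)=c\,\frac{\pi p}{\sin\pi p}\int_{\mathbb S^{d-1}}ee^T\,Q(e)^{p-1}\,de ,
\end{equation}
where $\pi p/\sin\pi p=1$ at $p=0$.

\medskip
\noindent{\bf Result 1: the steady state.} {\it If $U$ is stable, the equation
\begin{equation}\label{lyap}
UA+AU^T+2S(A)=0
\end{equation}
has exactly one positive definite solution. The corresponding profile
$\rho_*=f_1$ is the only steady state at $T=0$. Its current is $\rho_*Kx$, with
$K=U+S(A)B$. This current is tangent to the ellipsoids $Q={\rm constant}$ and
vanishes only when $U$ is symmetric. If $U$ is not stable there is no steady
state.}
\medskip

For this $A$ we set $u(r)=(r/c)^{1/p}$ and $\beta(r)=\int_0^ru$, with
$u=\beta=0$ when $p=0$. We define
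\begin{equation}\label{H}
H[\rho]=\int[Q\rho+\beta(\rho)]\,dx,\qquad
H_*=H[\rho_*]=\frac{s+2}{s+4},\qquad k=\frac{1}{2^s a^{s+2}} .
\end{equation}

\medskip
\noindent{\bf Result 2: global relaxation.} {\it Let $U$ be stable and let
$\rho$ be any solution at temperature $T\ge0$. There is a constant $c_0$ such
that for all $t\ge0$
\begin{equation}\label{L1}
\|\rho(t)-\rho_*\|_{L^1}^2\le c_0\,e^{-2kt}+\frac{4(s+2)\Tr B}{k}\,T .
\end{equation}
If $p>0$, or if $p=0$ and $\rho(0)\le c$, one can take
$c_0=4(s+2)(H[\rho(0)]-H_*)$, and we have the $H$ theorem
\begin{equation}\label{Hthm}
\frac{dH}{dt}\le-2k\,(H-H_*)+2T\Tr B .
\end{equation}}

Differential inequalities such as (\ref{Hthm}) are meant in integrated form,
between any two times. The last result concerns the trap of \cite{dam25},
\begin{equation}\label{U2}
U=\begin{pmatrix}-\mu_1&\omega\\-\omega&-\mu_2\end{pmatrix},\qquad
m=\frac{\mu_1+\mu_2}{2},\qquad\delta=\frac{|\mu_1-\mu_2|}{2}.
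\end{equation}
Its eigenvalues are $-m\pm\sqrt{\delta^2-\omega^2}$, so a single particle
relaxes at the rate $\gamma=m-{\rm Re}\sqrt{\delta^2-\omega^2}$.

\medskip
\noindent{\bf Result 3: the exact rate in the plane.} {\it Let $d=2$, $s=0$,
$T=0$ and $\gamma>0$. Let $\rho$ be a solution with $\rho(0)$ compactly
supported, and let $\tau(t)$ be the maximum of $Q$ on the support of $\rho(t)$.
Then
\begin{equation}\label{sharp}
\|\rho(t)-\rho_*\|_{L^1}+|\tau(t)-1|=O\big((1+t)^j e^{-\gamma t}\big),
\end{equation}
with $j=0$ if $\delta>|\omega|$, $j=1$ if $\delta<|\omega|$ and $j=2$ if
$\delta=|\omega|$. The rate $\gamma$ cannot be increased.}

\section{Hydrodynamic study}\label{hydro}

\subsection{The steady state}

We first show that, for any $A$, the force inside each nested profile is linear
and does not depend on $\tau$:
\begin{equation}\label{field}
F*f_\tau(x)=Cx\quad\text{for }Q(x)<\tau,\qquad C=S(A)B .
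\end{equation}
This fact is known for balls and ellipsoids \cite{bik15,cs24,fra25}, and the
following derivation gives the form we need. Writing $y=x-\ell e$, with $e$ a
unit vector,
\begin{equation}
F*f_\tau(x)=\frac c2\int_{\mathbb S^{d-1}}e\,I(e)\,de,\qquad
I(e)={\rm p.v.}\int_{-\infty}^{\infty}{\rm sgn}(\ell)
\left[\frac{\tau-Q(x-\ell e)}{\ell^2}\right]_+^p d\ell .
\end{equation}
The bracket exceeds $\xi\ge0$ between the two roots of
$(Q(e)+\xi)\ell^2-2\ell\,e\cdot Bx=\tau-Q(x)$. These roots have opposite signs,
so the integral of ${\rm sgn}(\ell)$ between them is their sum,
$2e\cdot Bx/(Q(e)+\xi)$. For $p=0$ this is $I(e)$, on taking $\xi=0$. For $p>0$
we integrate over the levels $\xi$ and find
\begin{equation}
I(e)=2e\cdot Bx\int_0^\infty\frac{p\,\xi^{p-1}d\xi}{Q(e)+\xi}
=\frac{2\pi p}{\sin\pi p}\,Q(e)^{p-1}\,e\cdot Bx ,
\end{equation}
which proves (\ref{field}). The matrices $S(A)$ and $C$ are positive and are
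diagonal in the principal axes of $E$.

The velocity inside $f_\tau$ is therefore $Kx$, with $K=U+C$. Equation
(\ref{lyap}) says that $KA+AK^T=0$, that is, $BK$ is antisymmetric. When it
holds,
\begin{equation}\label{tang}
Bx\cdot Ux=-Bx\cdot Cx,\qquad \Tr C=\mu ,
\end{equation}
and the flow $e^{tK}$ preserves both $Q$ and volume. Every $f_\tau$ is then
stationary at $T=0$. For $p>0$ the profile $f_1$ is H\"older continuous of
order $p$ and has an integrable gradient. Hence
$\|f_1(\cdot+z)-f_1\|_2^2=O(|z|^{1+p})$ and $[f_1,f_1]<\infty$, so that $f_1$
is a steady state in our sense. If $K=0$ then $U=-C$ is symmetric. Conversely,
if $U$ is symmetric then $KA+AK=0$, which forces $K=0$.

We now solve (\ref{lyap}) for stable $U$. The difficulty is to exclude flat
ellipsoids. Let $\cond$ denote the ratio of the largest to the smallest
eigenvalue, so that $\cond A=a^2/b^2$. If $e_d$ is the component of $e$ along
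the shortest axis, then $\frac12(b^2/a^2+e_d^2)\le b^2Q(e)\le1$. It follows
that
\begin{equation}
1\le[b^2Q(e)]^{p-1}\le\frac{2}{b^2/a^2+e_d^2}.
\end{equation}
The right side has an integral of order $a/b$ over the sphere. The lower bound
controls the smallest eigenvalue of $S(A)$ and the upper bound controls its
trace, so $\cond S(A)\le c_d\sqrt{\cond A}$ with $c_d$ depending only on $d$.

The map $L(S)=\int_0^\infty e^{tU}Se^{tU^T}dt$ is linear, preserves the order
of symmetric matrices, and satisfies $UL(S)+L(S)U^T=-S$. In particular
$\cond L(S)\le\cond L(I)\cond S$. The continuous map
$A\mapsto L(S(A))/\Tr L(S(A))$ therefore sends the compact convex set
\begin{equation}
\big\{A>0:\ \Tr A=1,\ \cond A\le[c_d\cond L(I)]^2\big\}
\end{equation}
into itself. By Brouwer's theorem it has a fixed point, and there
$UA+AU^T=-\nu S(A)$ for some $\nu>0$. Since $S(\ell A)=\ell^{-s/2}S(A)$, the
matrix $\ell A$ with $\nu\ell^{1+s/2}=2$ solves (\ref{lyap}). We fix one such
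solution from now on. Its uniqueness will follow from Result 2.

Conversely, the matrix $\Sigma=\int xx^T\rho>0$ of any steady state satisfies
\begin{equation}
U\Sigma+\Sigma U^T=-\iint\frac{(x-y)(x-y)^T}{|x-y|^{s+2}}\,\rho(x)\rho(y)\,dx\,dy-2TI<0 .
\end{equation}
Evaluating this on an eigenvector of $U^T$ shows that $U$ is stable.

\subsection{Evolution of $H$}

Every solution satisfies, for real $n\ge2$,
\begin{equation}\label{Ln}
\frac{d}{dt}\int\rho^n\le(n-1)\int\rho^n\,[\mu-\nabla\cdot(F*\rho)] .
\end{equation}
For smooth solutions this is an integration by parts, and the general case is
treated in the Appendix. For $p>0$ the function $\beta(\rho)$ is a multiple of
$\rho^{1+1/p}$. We combine (\ref{Ln}) for $n=1+1/p$ with the equation for
$\int Q\rho$ and use (\ref{tang}). This gives
\begin{equation}\label{dH}
\frac{dH}{dt}\le-D[\rho]+2T\Tr B,
\end{equation}
where
\begin{equation}\label{D}
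D[\rho]=2\int Bx\cdot Cx\,\rho-\iint\frac{Q(x-y)}{|x-y|^{s+2}}\,\rho(x)\rho(y)\,dx\,dy
+[\rho,\beta(\rho)]-\frac\mu p\int\beta(\rho).
\end{equation}
For $p=0$ the last two terms are absent. The trap now enters only through the
shape of the ellipsoid.

In the Coulomb case we also need a bound on the density. Equations
(\ref{field}) and (\ref{tang}) give $c|\mathbb S^{d-1}|=\mu$. Put
$y_n=c^{-1}(\int\rho^n)^{1/(n-1)}$. Jensen's inequality for the measure
$\rho\,dx$ gives $\int\rho^{n+1}\ge(\int\rho^n)^{n/(n-1)}$, so (\ref{Ln})
implies $\dot y_n\le\mu y_n(1-y_n)\le\mu(1-y_n)$. Letting $n\to\infty$,
\begin{equation}\label{max}
\rho(t)\le\lambda(t)\,c,\qquad
\lambda(t)=1+\big(\|\rho(0)\|_\infty/c-1\big)_+\,e^{-\mu t}\qquad(p=0).
\end{equation}
For $p>0$ we simply set $\lambda=1$.

\subsection{Particles and holes}

Consider points $X=(x,r)$ and $Y=(y,r')$, where the extra coordinate ranges
over $(0,\infty)$ if $p>0$ and over $(0,\lambda c)$ if $p=0$. We call the
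points of $\cP=\{r<\rho(x)\}$ particles and those of its complement $\cV$
holes. We give each point the level $h(X)=Q(x)+u(r)$. Then
\begin{equation}\label{vol}
|\cP|=1,\qquad H=\int_\cP h(X)\,dX,\qquad
|\{h<\tau\}|=\lambda\,\tau^{1/\alpha},\qquad\alpha=\frac{2}{s+2}\le1 ,
\end{equation}
because $\{h<\tau\}$ is the region under the graph of $\lambda f_\tau$. For
$\lambda=1$ the steady state fills all levels below $1$, like a Fermi sea. This
gives $H_*=1/(1+\alpha)$, as stated in (\ref{H}). The central identity of this
paper is
\begin{equation}\label{ph}
D[\rho]=2\int_\cP dX\int_{\cV\cap\{h(Y)<h(X)\}}W(X,Y)\,dY
-2(\lambda-1)\int Bx\cdot Cx\,\rho ,
\end{equation}
with the positive symmetric kernel
\begin{equation}
W(X,Y)=\frac{Q(x-y)+u(r)+u(r')}{|x-y|^{s+2}} .
\end{equation}
It holds for every bounded probability density with finite second moment,
provided $[\rho,\rho]<\infty$ if $p>0$ and $\rho\le\lambda c$ if $p=0$. We
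prove it separately in the two cases.

\medskip
\noindent{\bf Case 1: $p=0$.} Here
$D=\int_\cP2Bx\cdot Cx\,dX-\int_\cP\int_\cP W$. By symmetry, the double
integral is twice its part with $h(Y)<h(X)$. The particles below $X$ are all
the points below $X$ with the holes removed, so
\begin{equation}\label{split}
\int_\cP\int_\cP W=2\int_\cP\int_{h(Y)<h(X)}W-2\int_\cP\int_{\cV\cap\{h(Y)<h(X)\}}W .
\end{equation}
The ray $y=x-\ell e$ lies in $\{Q(y)<Q(x)\}$ for
$0<\ell<2e\cdot Bx/Q(e)$. Integrating along these rays,
\begin{equation}
\int_{h(Y)<h(X)}W\,dY=\lambda c\int_{e\cdot Bx>0}\frac{2(e\cdot Bx)^2}{Q(e)}\,de
=\lambda\,Bx\cdot Cx ,
\end{equation}
and (\ref{ph}) follows.

\medskip
\noindent{\bf Case 2: $p>0$.} Replace $|x-y|^{-s-2}$ by the integrable kernel
$k_\epsilon(x-y)$ in $D$ and $W$. Call the results $D_\epsilon$ and
$W_\epsilon$, and let $Z=\int k_\epsilon$. We expand $[\rho,\beta(\rho)]$ and
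use $\beta'=u$ and $(r\beta)'=\beta+ru$ to get
\begin{equation}
D_\epsilon=\int_\cP\Big[2Z\big(\beta(r)+ru(r)\big)+2Bx\cdot Cx-\frac\mu p\,u(r)\Big]dX
-\int_\cP\int_\cP W_\epsilon .
\end{equation}
We now apply (\ref{split}). Put $\tau=h(X)$, so that $r=f_\tau(x)$ and
$Q(x)<\tau$. The points below $X$ are those with $r'<f_\tau(y)$, and we obtain
\begin{equation}\label{De}
D_\epsilon=2\int_\cP\int_{\cV\cap\{h(Y)<h(X)\}}W_\epsilon+2\int_\cP R_\epsilon(X)\,dX,
\end{equation}
\begin{equation}\label{Re}
R_\epsilon=u(r)\Big[\Lambda_\epsilon f_\tau(x)-\frac{\mu}{2p}\Big]
+\Big[\Lambda_\epsilon\beta(f_\tau)(x)+Bx\cdot Cx
-\int Q(x-y)\,k_\epsilon(x-y)f_\tau(y)\,dy\Big].
\end{equation}
The remainder $R_\epsilon$ does not depend on $\rho$, and both of its brackets
vanish as $\epsilon\to0$. For the first, (\ref{div}), (\ref{field}) and
(\ref{tang}) give $2p\Lambda f_\tau(x)=\Tr C=\mu$. For the second, we have
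$\nabla\beta(f_\tau)(y)=-2p\,f_\tau(y)By$, so (\ref{div}) gives
\begin{equation}
\Lambda\beta(f_\tau)(x)=-\,{\rm p.v.}\int F(x-y)\cdot By\,f_\tau(y)\,dy .
\end{equation}
Adding $Bx\cdot Cx=Bx\cdot(F*f_\tau)(x)$ produces
$\int Q(x-y)|x-y|^{-s-2}f_\tau(y)\,dy$, which cancels the last term.

To pass to the limit under the integral, we check that
$|R_\epsilon|\le{\rm const}\times h(X)$ uniformly in $\epsilon$. Under
$x\to x/\sqrt\tau$ and $\epsilon\to\epsilon/\sqrt\tau$, each term of
(\ref{Re}) is $\tau$ times its value at $\tau=1$, so we may take $\tau=1$. The
function $\beta(f_1)$ is of class $C^{1,p}$ with compact support, and
$1+p>2p$. The second bracket is therefore bounded. Let $\ell$ be the distance
from $x$ to $\partial E$. The second difference of $f_1$ at $x$ with step $z$
is $O(\ell^{p-2}|z|^2)$ for $|z|<\ell/2$ and $O(|z|^p)$ otherwise. Hence
$\Lambda_\epsilon f_1(x)=O(\ell^{-p})$. Since $u(r)=1-Q(x)=O(\ell)$, the first
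term is also bounded. As $H<\infty$, the last integral in (\ref{De}) tends to
zero by dominated convergence. The other integrals involving $k_\epsilon$
converge monotonically, and (\ref{ph}) is proved.

\subsection{Convergence to the steady state}

If $h(Y)<h(X)$, then $x$ and $y$ both lie in $\{Q\le h(X)\}$, so
$|x-y|\le2a\sqrt{h(X)}$. Also $Q(x-y)\ge|x-y|^2/a^2$. As $s\ge0$, we get
\begin{equation}
W(X,Y)\ge k\,h(X)^{-s/2}.
\end{equation}
Let $M(X)$ be the volume of the particles below $X$. The level sets of $h$ have
zero volume, so $M$ is uniformly distributed on $(0,1)$ when $X$ is uniform in
$\cP$. By (\ref{vol}), the holes below $X$ have volume
$\lambda h^{1+s/2}-M\ge0$. This implies $h\ge(M/\lambda)^\alpha$, and hence
$H\ge\lambda^{-\alpha}H_*$ and $Mh^{-s/2}\le\lambda^{1-\alpha}M^\alpha$. The
first term of (\ref{ph}) is thus at least
\begin{equation}
2k\int_\cP\big(\lambda h-Mh^{-s/2}\big)\,dX
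\ge2k\lambda\,\big(H-\lambda^{-\alpha}H_*\big)\ge2k\,(H-H_*).
\end{equation}
In the second term we use $Bx\cdot Cx\le\mu Q(x)$. Then (\ref{dH}) becomes
\begin{equation}\label{gron}
\frac{dH}{dt}\le-2k\,(H-H_*)+2\mu(\lambda-1)H+2T\Tr B ,
\end{equation}
which is (\ref{Hthm}) when $\lambda=1$.

In the Coulomb case $\lambda-1=O(e^{-\mu t})$, so (\ref{gron}) first shows that
$H$ is bounded. Moreover $\mu=d/\sqrt{\det A}\ge d\,a^{-d}$ and
$2k=2^{3-d}a^{-d}$. Thus $2k<\mu$ unless $d=2$ and $E$ is a disc. For a disc,
$B=C=I/a^2$ and (\ref{D}) gives $D=2k(H-H_*)$ directly, with no condition on
the density. In all cases we conclude that
\begin{equation}\label{Hdec}
H-H_*\le O(e^{-2kt})+\frac{T\Tr B}{k}.
\end{equation}

It remains to convert this into a distance. The set
$\cP'=\{h<\lambda^{-\alpha}\}$ has unit volume. Let
$\eta=|\cP\setminus\cP'|=|\cP'\setminus\cP|\le1$. The holes in $\cP'$ cost
least when they occupy its highest levels, so
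\begin{equation}
H-\lambda^{-\alpha}H_*\ge\int_{\cP'\setminus\cP}(\lambda^{-\alpha}-h)\,dX
\ge\lambda^{-\alpha}\int_{1-\eta}^1(1-M^\alpha)\,dM
\ge\lambda^{-\alpha}\,\frac{\alpha\eta^2}{2}.
\end{equation}
The density whose graph bounds $\cP'$ is at $L^1$ distance $2\eta$ from $\rho$
and $2(1-1/\lambda)$ from $\rho_*$. Therefore
\begin{equation}
\|\rho-\rho_*\|_{L^1}^2\le4(s+2)\,(\lambda^\alpha H-H_*)+12(\lambda-1).
\end{equation}
Together with (\ref{gron}) and (\ref{Hdec}), this proves Result 2. Applying
Result 2 to a steady state at $T=0$ shows that it equals $\rho_*$. In
particular (\ref{lyap}) has no second solution, which completes the proof of
Result 1.

\section{The two dimensional Coulomb gas}\label{plane}

We now take $d=2$, $s=0$ and $T=0$, with the trap (\ref{U2}), and prove Result
3. We work in the principal axes of $E$ and put $q=(a-b)/(a+b)$. Equations
(\ref{S}) and (\ref{tang}), and the antisymmetry of $BK$, give $ab=1/m$,
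$c=m/\pi$ and
\begin{equation}
C=m\begin{pmatrix}1-q&0\\0&1+q\end{pmatrix},\qquad
K=\Omega\begin{pmatrix}0&a/b\\-b/a&0\end{pmatrix}
\end{equation}
for some frequency $\Omega$. Comparing the antisymmetric and symmetric parts of
$U=K-C$ with (\ref{U2}), we find
\begin{equation}\label{q}
\Omega=\omega\,\frac{1-q^2}{1+q^2},\qquad
\delta^2=m^2q^2+\frac{4\omega^2q^2}{(1+q^2)^2},\qquad
\tan2\theta=\frac{2\omega}{m(1+q^2)},
\end{equation}
where $\theta$ is the angle between the long axis and the soft direction of the
trap. This is the droplet of \cite{dam25}. For $q\in[0,1)$ the expression for
$\delta^2$ increases from $0$ to $m^2+\omega^2$, which is exactly the stable
range. So the droplet also exists when one of $\mu_1,\mu_2$ is negative, as
long as $m>0$ and $\mu_1\mu_2+\omega^2>0$. We will use the consequence
\begin{equation}\label{nu1}
m^2q^2-\Omega^2=\delta^2-\omega^2 .
\end{equation}

\subsection{The enclosing ellipse}

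Following the idea of \cite{bll12,st21}, we compare $\rho$ with the smallest
profile of our family that contains it. With $\lambda(t)$ from (\ref{max}),
where now $\mu=2m$, define the deficit and its mass,
\begin{equation}
\sigma=\lambda f_\tau-\rho\ge0,\qquad \sigma_0=\int\sigma=\lambda\tau-1,\qquad\tau=\tau(t).
\end{equation}
The left side of (\ref{sharp}) is $O(\sigma_0+\lambda-1)$ as long as $\tau$ is
bounded, so it suffices to estimate $\sigma_0$. On $\{Q\le\tau\}$ the velocity
is
\begin{equation}\label{vel}
v=Kx+(\lambda-1)Cx-F*\sigma .
\end{equation}

Since $\rho$ is bounded, $v$ is continuous and log-Lipschitz in $x$. Its
trajectories are unique, and $\rho$ is transported along them by the
superposition principle (\cite{ags08}, Theorem 8.2.1). Hence $\tau(t)$ is
finite and locally Lipschitz. For almost every $t$, at a point $x$ of the
support where $Q(x)=\tau$,
\begin{equation}\label{edge}
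\dot\tau=2Bx\cdot v=2(\lambda-1)Bx\cdot Cx-2\int Bx\cdot F(x-y)\,\sigma(y)\,dy .
\end{equation}
For $Q(y)\le Q(x)$ we have $2Bx\cdot(x-y)\ge Q(x-y)\ge k|x-y|^2$, where
$k=a^{-2}\le m$. Thus $\dot\tau\le4m(\lambda-1)\tau-k(\tau-1)$. It follows that
$\tau\to1$ and $\sigma_0=O(e^{-kt})$.

To do better we expand the kernel in (\ref{edge}). In complex notation write
$x=R(\zeta+q/\zeta)$ with $R=(a+b)/2$, so that $\partial E$ is
$\zeta=e^{i\varphi}$. For $n\ge1$, $\Phi_n=\zeta^n+(q/\zeta)^n$ is a polynomial
in $x$. The harmonic polynomials
\begin{equation}
\psi_n=\frac{{\rm Re}\,\Phi_n}{1+q^n}+i\,\frac{{\rm Im}\,\Phi_n}{1-q^n}
\end{equation}
equal $e^{in\varphi}$ on $\partial E$ and satisfy
$\Phi_n=\psi_n+q^n\bar\psi_n$. An interior point of $E$ can be written
$y=R(\eta+\eta')$ with $\eta\eta'=q$ and $|\eta|,|\eta'|<1$. Then
$x-y=R\zeta(1-\eta/\zeta)(1-\eta'/\zeta)$. On $\partial E$ we have
$\partial x/\partial\ln|\zeta|=Bx/m$, so differentiating $\ln|x-y|$ gives
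\begin{equation}\label{ker}
\frac1m\,Bx\cdot F(x-y)=1+{\rm Re}\sum_{n\ge1}e^{-in\varphi}\,\Phi_n(y)
\ \ge\ \frac12+{\rm Re}\sum_{n\ge1}q^ne^{-in\varphi}\,\bar\psi_n(y).
\end{equation}
The inequality holds because $1+2{\rm Re}\sum_ne^{-in\varphi}\psi_n(y)$ is the
Poisson kernel of $E$ in the variable $\varphi$, and so is nonnegative.

Fix $r>1$ with $qr<1$. We have $|\Phi_n|\le2r^n$ inside the ellipse
$|\zeta|=r$. By Cauchy's estimates, $\psi_n$ and its first two derivatives are
$O(r^n)$ on a fixed neighbourhood of $E$, which contains $\{Q\le\tau\}$ at
large times. All estimates below are for large $t$ and are uniform in $n$. We
measure errors by
\begin{equation}
\Delta=\lambda-1+\sigma_0^2 ,
\end{equation}
noting that $(\tau-1)^2$ and $\sigma_0|\tau-1|$ are $O(\Delta)$. Define the
modes
\begin{equation}\label{wn}
w_n=\int\psi_n\,(\rho-\rho_*)=-\int\psi_n\,\sigma+O(r^n\Delta).
\end{equation}
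For the second equality, the $\tau$ derivative of $\int\psi_nf_\tau$ is the
average of $\psi_n$ over $\varphi$ on $\{Q=\tau\}$, which vanishes at
$\tau=1$. The kernel $Bx\cdot F(x-y)$ is unchanged when $x$ and $y$ are both
divided by $\sqrt\tau$. Inserting (\ref{ker}) into (\ref{edge}) and using
$\sigma_0\ge\tau-1$, we obtain
\begin{equation}\label{edge2}
\dot\tau\le-m(\tau-1)+2m\sum_{n\ge1}q^n|w_n|+O(\Delta).
\end{equation}

\subsection{The relaxation modes}

For a smooth function $\chi$, we insert (\ref{vel}) and
$\rho=\lambda f_\tau-\sigma$ into $\int\rho\,v\cdot\nabla\chi$. Since
$\int f_\tau\,Kx\cdot\nabla\chi=0$,
\begin{equation}\label{test}
\frac{d}{dt}\int\chi\rho=-\int\big(Ky\cdot\nabla\chi+P_\tau\chi\big)\,\sigma\,dy
+O(\|\chi\|_{C^2}\Delta),\qquad
P_\tau\chi(y)=\int f_\tau(x)\,\nabla\chi(x)\cdot F(x-y)\,dx .
\end{equation}
The term quadratic in $\sigma$ has been put in the error. It equals
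$\frac12\iint[\nabla\chi(x)-\nabla\chi(y)]\cdot F(x-y)\,\sigma(x)\sigma(y)$,
which is $O(\|\chi\|_{C^2}\sigma_0^2)$.

Take first $\chi=Q$. Green's formula gives $P_\tau Q=2m(\tau-Q)$ on
$\{Q\le\tau\}$. Moreover
\begin{equation}
\int(\tau-Q)\,\sigma=\frac{\lambda\tau^2}{2}-\tau+H=H-\frac12+O(\Delta).
\end{equation}
Writing $J=\int|1-Q|\,\sigma$, we deduce
\begin{equation}\label{J}
\dot H=-2m\Big(H-\frac12\Big)+O(\Delta),\qquad J\le H-\frac12+O(\Delta).
\end{equation}

Take next $\chi=\psi_n$. Green's formula and the equality in (\ref{ker}) give,
inside $E$,
\begin{equation}
P_1\psi_n=c\,(\pi\Phi_n-2\pi\psi_n)=-m\,(\psi_n-q^n\bar\psi_n).
\end{equation}
By rescaling, $P_\tau\psi_n$ differs from this polynomial by
$O(r^n|\tau-1|)$ on $\{Q\le\tau\}$. On $\partial E$ the field $Ky\cdot\nabla$
acts as $-\Omega\,\partial_\varphi$, so that
$Ky\cdot\nabla\psi_n=-in\Omega\psi_n+O(nr^n|1-Q|)$. Equations (\ref{wn}) and
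(\ref{test}) then yield
\begin{equation}\label{modes}
\dot w_n=-(m+in\Omega)\,w_n+mq^n\,\bar w_n+O\big(nr^n(\Delta+J)\big).
\end{equation}
On $({\rm Re}\,w_n,{\rm Im}\,w_n)$ the linear part acts as $Z_n-mI$, where
\begin{equation}
Z_n=\begin{pmatrix}mq^n&n\Omega\\-n\Omega&-mq^n\end{pmatrix},\qquad
Z_n^2=\nu_n^2I,\qquad\nu_n^2=m^2q^{2n}-n^2\Omega^2 .
\end{equation}
The boundary modes of the droplet thus have the eigenvalues
\begin{equation}\label{spec}
-m\pm\sqrt{m^2q^{2n}-n^2\Omega^2},\qquad n=1,2,\dots,
\end{equation}
an analogue of Love's spectrum for the Kirchhoff vortex \cite{lov93}. The
sequence $\nu_n^2$ is non-increasing, and $\nu_1^2=\delta^2-\omega^2$ by
(\ref{nu1}). From $e^{tZ_n}=\cosh(\nu_nt)I+Z_n\sinh(\nu_nt)/\nu_n$ we get
\begin{equation}\label{semi}
\|e^{t(Z_n-mI)}\|=O(n\,e^{-\gamma t})\quad\text{if }\delta\ne|\omega|,\qquad
\|e^{t(Z_n-mI)}\|=O\big(n(1+t)e^{-\gamma t}\big)\quad\text{if }\delta=|\omega| .
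\end{equation}

Suppose now that $\sigma_0=O(e^{-\kappa t})$ for some
$0<\kappa<\gamma\le m$, as we know for small $\kappa$. Then $\Delta$ and, by
(\ref{J}), $J$ are $O(e^{-2\kappa t})$. Since $\sum n^2(qr)^n<\infty$,
Eqs.~(\ref{modes}) and (\ref{semi}) show that
$\sum q^n|w_n|=O(e^{-\kappa't})$ for every $\kappa'<\min(2\kappa,\gamma)$. By
(\ref{edge2}) the same bound holds for $(\tau-1)_+$, and hence for $\sigma_0$.
After finitely many repetitions we have $2\kappa>\gamma$. One more step then
gives the following three cases.

\medskip
\noindent{\bf Case 1: $\delta>|\omega|$.} Here $\sum q^n|w_n|=O(e^{-\gamma t})$
and $\gamma<m$, so (\ref{edge2}) gives $\sigma_0=O(e^{-\gamma t})$.

\noindent{\bf Case 2: $\delta<|\omega|$.} The sum obeys the same bound, but
$\gamma=m$. Integrating (\ref{edge2}) gives
$\sigma_0=O((1+t)e^{-\gamma t})$.

\noindent{\bf Case 3: $\delta=|\omega|$.} Again $\gamma=m$, and (\ref{semi})
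contributes one more power, so $\sigma_0=O((1+t)^2e^{-\gamma t})$.
\medskip

This proves (\ref{sharp}). Finally, the pair forces cancel in the equation for
the centre of mass, which therefore moves as $\bar x(t)=e^{tU}\bar x(0)$. The
supports stay bounded, so
$|\bar x(t)|\le{\rm const}\times\|\rho(t)-\rho_*\|_{L^1}$. For $\bar x(0)$
outside a line through the origin, $|\bar x(t)|$ is bounded below by a positive
multiple of $e^{-\gamma t}$. The rate $\gamma$ is thus optimal, and Result 3 is
proved.

\section{Conclusions}

The tilted ellipse of \cite{dam25} is the unique steady state of the
hydrodynamic equation, and it attracts every bounded density with finite second
moment. It is one member of a family of ellipsoidal steady states, which exist
for all $d\ge2$, all $d-2\le s<d$ and all stable linear traps, and which are
non-uniform for $s>d-2$. Relaxation is exponential however strong the driving,
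and at temperature $T$ the gas ends within a distance $O(\sqrt T)$ of this
state. In the plane, a Coulomb droplet relaxes at the rate $\gamma$ of a single
particle. Rotation raises this rate from $\min(\mu_1,\mu_2)$ to
$(\mu_1+\mu_2)/2$, where it saturates once $|\omega|\ge|\mu_1-\mu_2|/2$.

These statements concern the limit $N\to\infty$ taken before $t\to\infty$. They
cannot hold for all initial conditions of (\ref{part}), because particles that
start on a line stay on a line. The long time behaviour at finite $N$,
including the kinks seen in \cite{dam25}, remains open. So do the range
$s<d-2$, the uniqueness of the steady state at $T>0$, and the optimal rate
outside the planar Coulomb case.

\appendix*
\section{Weak solutions}

Let $F_\epsilon(z)=z\,|z|^{-d}\max(|z|,\epsilon)^{-2p}$. For $p>0$ a direct
calculation gives $\nabla\cdot(F_\epsilon*f)=2p\Lambda_\epsilon f$. The symbol
of $\Lambda_\epsilon$ increases to that of $\Lambda$, so
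$F_\epsilon*\rho\to F*\rho$ in $L^2$ when $[\rho,\rho]<\infty$. Equation
(\ref{eq}) is therefore equivalent, for all $p$, to
\begin{equation}\label{weak}
\frac{d}{dt}\int\chi\rho=\int(Ux\cdot\nabla\chi+T\nabla^2\chi)\,\rho
+\frac12\iint[\nabla\chi(x)-\nabla\chi(y)]\cdot F(x-y)\,\rho(x)\rho(y)\,dx\,dy
\end{equation}
for smooth compactly supported $\chi$. The kernel is $O(|x-y|^{-s})$, which is
locally integrable. By truncation and dominated convergence, (\ref{weak})
extends to polynomials of degree two.

\medskip
\noindent{\bf Proof of (\ref{Ln}).} We use the commutator method of
\cite{dl89,cet94}. Let a superscript $\epsilon$ denote convolution with a
smooth mollifier $\phi_\epsilon$ of width $\epsilon$, and put $V=F*\rho$. Then
\begin{equation}
\partial_t\rho^\epsilon+\nabla\cdot[\rho^\epsilon(Ux+V^\epsilon)]-T\nabla^2\rho^\epsilon
=\nabla\cdot G_\epsilon+g_\epsilon,
\end{equation}
where $G_\epsilon=\rho^\epsilon V^\epsilon-(\rho V)^\epsilon$ and
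$g_\epsilon=\rho*\nabla\cdot(\phi_\epsilon\,Uz)$. We multiply by
$n(\rho^\epsilon)^{n-1}$ and integrate over space and between two times. The
diffusion term has the favourable sign. The kernel defining $g_\epsilon$ has
zero mean, width $\epsilon$ and fixed $L^1$ norm, so $g_\epsilon\to0$ in
$L^2$. Next,
$G_\epsilon(x)=\int\phi_\epsilon(x-y)\rho(y)[V^\epsilon(x)-V(y)]\,dy$, and the
Sobolev seminorm $\|V\|_{\dot H^{1-p}}$ is a multiple of $\|\rho\|_{\dot H^p}$.
Hence
\begin{equation}
\|G_\epsilon\|_2\le{\rm const}\times\epsilon^{1-p}\,\|\rho\|_\infty\|\rho\|_{\dot H^p}.
\end{equation}
By assumption $\|\rho\|_{\dot H^p}$ is square integrable in time. Dominated
convergence in Fourier space then gives
$\epsilon^{1-p}\nabla\rho^\epsilon\to0$ in $L^2$ of space and time. Thus
$\iint(\rho^\epsilon)^{n-2}\,\nabla\rho^\epsilon\cdot G_\epsilon\to0$. The
remaining nonlinear term contains
$\int(\rho^\epsilon)^n\,\nabla\cdot V^\epsilon$. This is
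$p\,[\rho^\epsilon,(\rho^\epsilon)^n]$ for $p>0$ and
$|\mathbb S^{d-1}|\int(\rho^\epsilon)^{n+1}$ for $p=0$. The integrands are
nonnegative, so Fatou's lemma gives (\ref{Ln}).

\medskip
\noindent{\bf Existence.} The construction follows the usual scheme
\cite{cv11}. We replace $F$ by $F_\epsilon\in L^1+L^\infty$ and $T$ by
$T+\epsilon$. Duhamel's formula for the Ornstein--Uhlenbeck semigroup gives a
local solution in $L^1\cap L^\infty$, which is a probability density and is
smooth for $t>0$. Since $\int\rho^n\,\nabla\cdot(F_\epsilon*\rho)\ge0$, we have
$\|\rho(t)\|_\infty\le e^{\mu t}\|\rho(0)\|_\infty$, and the solution is
global. On bounded time intervals, (\ref{weak}) bounds the second moment
uniformly in $\epsilon\le1$. These two bounds control $|\int\rho\ln\rho|$. For
$p>0$,
\begin{equation}
\frac{d}{dt}\int\rho\ln\rho\le\mu-2p\int\rho\,\Lambda_\epsilon\rho ,
\end{equation}
so $\iint\rho\,\Lambda_\epsilon\rho\,dx\,dt$ is bounded as well. By
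(\ref{weak}) the approximations are weakly equicontinuous in time, so a
subsequence converges weakly at every time. The products $\rho(x)\rho(y)$ are
bounded and tight, and converge weakly too. As the kernel is locally
integrable and bounded at infinity, we may pass to the limit in (\ref{weak}).
Finally, the quadratic forms of $\Lambda_\epsilon$ are weakly lower
semicontinuous and increase as $\epsilon$ decreases. The limit therefore
satisfies $\int[\rho,\rho]\,dt<\infty$, and is a solution.

\end{document}
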